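\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bF}{\mathbb F}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ex}{\mathbf{E}}

\title[Many Ingleton matroids]{A short proof that there are many Ingleton matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a matroid \emph{Ingleton} if its rank function obeys Ingleton's inequality. Nelson and van der Pol gave a doubly exponential lower bound on the number of Ingleton matroids on $[n]$. We give a short proof of their bound that keeps the constant and works for every $n$ and every rank. A separate construction disproves their conjecture on the growth of this number.
\end{abstract}

\maketitle

\section{Introduction}

Ingleton~\cite{Ingleton} proved that the rank function $\rho$ of a representable matroid satisfies
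\begin{multline*}
\rho(AB) + \rho(AC) + \rho(AD) + \rho(BC) + \rho(BD) \\
\ge \rho(A) + \rho(B) + \rho(ABC) + \rho(ABD) + \rho(CD)
\end{multline*}
for any sets $A,B,C,D$ of elements; here and throughout, juxtaposition of sets denotes union. A matroid with this property, representable or not, is called \emph{Ingleton}. Nelson and van der Pol~\cite[Theorems~1.1 and~4.1]{NP} proved the following theorem for all sufficiently large $n$. Our purpose is to give a short proof, which also removes the restriction on $n$.

\begin{theorem}\label{main}
For all integers $0 < r < n$, there are at least
\[2^{0.486 \frac{\log (r(n-r))}{r(n-r)}\binom{n}{r}}\]
Ingleton sparse paving matroids of rank $r$ on $[n]$.
\end{theorem}

Since at most $2^{n^3/4}$ matroids on $[n]$ are representable once $n \ge 12$~\cite{Nelson}, the representable matroids form a vanishing proportion of the Ingleton matroids.

We keep the plan of~\cite{NP}, which is to identify a configuration present in every non-Ingleton sparse paving matroid, and then to avoid it by random sampling and deletion. The simplification lies in how the two steps are carried out. In~\cite{NP}, the configuration is found by proving that matroids with at most four nonbases are representable, and then analysing the Venn diagram of $A,B,C,D$. We instead contract as many elements as possible. This makes the four sets disjoint, after which submodularity suffices. The enumeration in~\cite{NP} rests on two variance estimates, and it is remarked there that first moments give a constant of about $0.4$. We obtain the full constant from one expectation and Jensen's inequality.

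Our matroid terminology follows Oxley~\cite{Oxley}, and $\log$ means $\log_2$. The \emph{Johnson graph} $J(n,r)$ has the $r$-subsets of $[n]$ as its vertices, two being adjacent if they share $r-1$ elements; it is regular of degree $r(n-r)$. Beyond the basics, the proof of Theorem~\ref{main} uses just one standard fact about matroids (see~\cite[Lemma~8]{BPP}): if $0<r<n$ and $H$ is a stable set of $J(n,r)$, then the $r$-sets not in $H$ are the bases of a sparse paving matroid on $[n]$. We denote this matroid by $M_H$.

In the last section, which is not needed for Theorem~\ref{main}, we give an explicit construction that does better when $r$ is near $n/2$.

\begin{theorem}\label{explicit}
If $0<r<n$ and $q>2n$ is prime, then there are at least $2^{\frac{1}{q}\binom{n}{r}}$ Ingleton sparse paving matroids of rank $r$ on $[n]$.
\end{theorem}

By the prime number theorem we can take $q=(2+o(1))n$, so the logarithm of the number of Ingleton matroids on $[n]$ is at least $(\frac12-o(1))\frac1n\binom{n}{\lfloor n/2\rfloor}$. This disproves~\cite[Conjecture~1.2]{NP}, which predicts the order $\frac{\log n}{n^2}\binom{n}{\lfloor n/2\rfloor}$. The logarithm of the number of all matroids on $[n]$ is at most $(2+o(1))\frac1n\binom{n}{\lfloor n/2\rfloor}$~\cite{BPP}, so our exponent has the correct order. We do not decide whether almost all matroids fail to be Ingleton.

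\section{Non-Ingleton Matroids}

A \emph{V\'amos configuration} in $J(n,r)$ is a set of five vertices of the form
\[\{KAB,\ KAC,\ KAD,\ KBC,\ KBD\},\]
where $K,A,B,C,D$ are pairwise disjoint, $|K|=r-4$, and each of $A,B,C,D$ has two elements. The statement of the next lemma is part of~\cite[Corollary~3.2]{NP}. The second claim in our proof is a known property of polymatroids that violate Ingleton's inequality; see Mat\'u\v{s} and Studen\'y~\cite{MS}.

\begin{lemma}\label{vamos}
Let $0<r<n$ and let $H$ be a stable set of $J(n,r)$. If $M_H$ is not Ingleton, then $H$ contains a V\'amos configuration.
\end{lemma}
\begin{proof}
Since $M_H$ is sparse paving, sets of size less than $r$ are independent and sets of size greater than $r$ are spanning. Thus every dependent set has rank at least $r-1$, and every dependent nonspanning set belongs to $H$.

Let $K$ be maximal among the independent sets for which $M = M_H/K$ is not Ingleton. Write $\rho$ for the rank function of $M$ and $s=r-|K|$ for its rank, and choose $A,B,C,D\subseteq E(M)$ with
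\begin{multline}\label{violation}
\rho(AB) + \rho(AC) + \rho(AD) + \rho(BC) + \rho(BD) \\
< \rho(A) + \rho(B) + \rho(ABC) + \rho(ABD) + \rho(CD).
\end{multline}
Loops do not affect rank, so we may assume that $A,B,C,D$ contain no loops of $M$. Call $AB,AC,AD,BC,BD$ the five \emph{left sets}.

\begin{claim}\label{four}
Each nonloop of $M$ is spanned by at most three of the five left sets.
\end{claim}
\begin{proof}[Proof of claim:]
Suppose that a nonloop $e$ is spanned by at least four. Contract $e$ and remove it from $A,B,C,D$. A term of~\eqref{violation} drops by one if its set spans $e$, and is otherwise unchanged. If both $A$ and $B$ span $e$, then the left side drops by five. If not, then the right side drops by at most four, and the left side by at least four. In either case~\eqref{violation} still holds in $M/e$, contrary to the choice of $K$.
\end{proof}

\begin{claim}\label{skew}
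$\rho(XY)<\rho(X)+\rho(Y)$ for each left set $XY$.
\end{claim}
\begin{proof}[Proof of claim:]
Submodularity gives
\[\rho(ABD)+\rho(D)\le\rho(AD)+\rho(BD) \quad\text{and}\quad \rho(CD)\le\rho(C)+\rho(D).\]
Adding these to~\eqref{violation}, we get
\begin{equation}\label{triple}
\rho(AB)+\rho(AC)+\rho(BC)<\rho(A)+\rho(B)+\rho(C)+\rho(ABC).
\end{equation}
Adding $\rho(ABC)+\rho(C)\le\rho(AC)+\rho(BC)$ to~\eqref{triple} proves the claim for $AB$. It follows for $AC$ and $BC$ because~\eqref{triple} is symmetric in $A,B,C$, and then for $AD$ and $BD$ because~\eqref{violation} is symmetric in $C,D$.
\end{proof}

An element in two of $A,B,C,D$ would lie in at least four left sets, so $A,B,C,D$ are pairwise disjoint by Claim~\ref{four}. Claim~\ref{skew} now shows that they are nonempty and that every left set is dependent in $M$. An element of $B$ lies in $AB$, $BC$ and $BD$, so by Claim~\ref{four} neither $AC$ nor $AD$ spans it. Likewise, neither $BC$ nor $BD$ spans an element of $A$. Hence $KAC$, $KAD$, $KBC$ and $KBD$ are dependent and nonspanning in $M_H$, and so belong to $H$.

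These four sets all have size $r$, so $|A|=|B|$, $|C|=|D|$ and $|A|+|C|=s$. No two of them are adjacent, so $|A|\ge2$ and $|C|\ge2$. Each left set, being dependent, has rank at least $s-1$ in $M$, and~\eqref{violation} gives
\[5(s-1)<|A|+|B|+s+s+|C|+|D|=4s.\]
Therefore $s=4$, and each of $A,B,C,D$ has two elements. Finally, $KAB$ is a dependent $r$-set of $M_H$, so it too belongs to $H$.
\end{proof}

\section{Counting Stable Sets}

Sampling and deletion are used to count stable sets by Cooper and Mubayi~\cite[Section~2]{CM}, whose argument is adapted in~\cite{NP}. The following form of the method requires no concentration estimate.

\begin{lemma}\label{count}
Let $\cF$ be a family of nonempty subsets of a finite set $V$, let $0<p\le1$, and let $\mu=p|V|-\sum_{F\in\cF}p^{|F|}$. Then at least $p^{-\mu}$ subsets of $V$ contain no member of $\cF$.
\end{lemma}
\begin{proof}
Let $\cW$ be the collection of these subsets. Form $R\subseteq V$ by including each element independently with probability $p$, and let $Z=|R|-|\{F\in\cF\colon F\subseteq R\}|$, so that $\ex(Z)=\mu$. Deleting from $R$ one element of each member of $\cF$ that it contains leaves a set in $\cW$ of size at least $Z$. A fixed set $W$ is contained in $R$ with probability $p^{|W|}$, so
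\[|\cW|=\ex\Bigg(\sum_{W\in\cW,\ W\subseteq R}p^{-|W|}\Bigg)\ge\ex\big(p^{-Z}\big)\ge p^{-\mu},\]
where the last step is Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N=\binom nr$ and $d=r(n-r)$, and let $\cF$ consist of the edges and the V\'amos configurations of $J(n,r)$. There are $Nd/2$ edges. A V\'amos configuration is specified by the $r$-set $KAB$, an unordered pair $\{A,B\}$ of $2$-subsets of this set, and an unordered pair $\{C,D\}$ of $2$-subsets of its complement. The number of configurations is thus at most $N\cdot\frac{r^4}{8}\cdot\frac{(n-r)^4}{8}=\frac{Nd^4}{64}$.

Apply Lemma~\ref{count} with $V=\binom{[n]}{r}$ and $p=0.95/d$. We have
\[\mu\ge\left(0.95-\frac{0.95^2}{2}-\frac{0.95^5}{64}\right)\frac Nd>0.486\,\frac Nd,\]
so $J(n,r)$ has at least $p^{-\mu}\ge d^{0.486N/d}=2^{0.486\frac{\log d}{d}N}$ stable sets $H$ that contain no V\'amos configuration. The matroids $M_H$ are distinct, and they are Ingleton by Lemma~\ref{vamos}.
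\end{proof}

\section{Colouring the Johnson Graph}

Graham and Sloane~\cite{GS} properly colour $J(n,r)$ by assigning to each set the sum of its elements modulo $n$. Each colour class defines an Ingleton matroid~\cite[Lemma~4.2]{NP}, but a subset of a class need not. We repair this by adding a product term to the colouring. The underlying fact, that a pair is determined by its sum and product, is the one behind Ruzsa's Sidon set~\cite{Ruzsa}. Our use of squares amounts to splitting that Sidon set along a subgroup of index two, a device that we recall from Barreto's work on Erd\H{o}s Problem~43~\cite{Bloom}.

\begin{proof}[Proof of Theorem~\ref{explicit}]
Since $(q-1)/2\ge n$, we may identify $[n]$ with a set of nonzero squares in $\bF_q$. Fix a nonsquare $\lambda\in\bF_q$. Write $\sigma(X)$ and $\pi(X)$ for the sum and the product of the elements of $X$, and give each $r$-set $X$ the colour
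\[c(X)=\sigma(X)-\lambda\pi(X).\]
The colours of adjacent vertices $Y\cup\{x\}$ and $Y\cup\{y\}$ differ by $(x-y)(1-\lambda\pi(Y))$, which is nonzero because $\lambda\pi(Y)$ is a nonsquare. So every colour class is stable.

Suppose that a colour class contains a V\'amos configuration, given by $K,A,B,C,D$. From $c(KAC)=c(KBC)$ we get
\[\sigma(A)-\sigma(B)=\lambda\pi(K)\big(\pi(A)-\pi(B)\big)\pi(C).\]
The distinct pairs $A$ and $B$ cannot have both the same sum and the same product, so $\pi(A)\ne\pi(B)$. In the same way, $c(KAC)=c(KAD)$ gives $\pi(C)\ne\pi(D)$. But $c(KAD)=c(KBD)$, so the displayed equation also holds with $D$ in place of $C$. This forces $\pi(C)=\pi(D)$, a contradiction.

Some colour class has at least $\frac1q\binom nr$ members, and by Lemma~\ref{vamos} the matroid $M_H$ is Ingleton for every subset $H$ of this class.
\end{proof}

\begin{thebibliography}{BPvdP15}

\bibitem[BPvdP15]{BPP}
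N.~Bansal, R.~A. Pendavingh and J.~G. van der Pol.
On the number of matroids.
\emph{Combinatorica}, 35:253--277, 2015.
Numbering as in arXiv:1206.6270.

\bibitem[Blo]{Bloom}
T.~F. Bloom.
Erd\H{o}s Problem \#43 and its discussion.
\texttt{erdosproblems.com/43}.

\bibitem[CM14]{CM}
J.~Cooper and D.~Mubayi.
Counting independent sets in triangle-free graphs.
\emph{Proc. Amer. Math. Soc.}, 142:3325--3334, 2014.

\bibitem[GS80]{GS}
R.~L. Graham and N.~J.~A. Sloane.
Lower bounds for constant weight codes.
\emph{IEEE Trans. Inform. Theory}, 26:37--43, 1980.

\bibitem[Ing71]{Ingleton}
A.~W. Ingleton.
Representation of matroids.
In \emph{Combinatorial Mathematics and its Applications}, pages 149--167. Academic Press, 1971.

\bibitem[MS95]{MS}
F.~Mat\'u\v{s} and M.~Studen\'y.
Conditional independences among four random variables~I.
\emph{Combin. Probab. Comput.}, 4:269--278, 1995.

\bibitem[Nel18]{Nelson}
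P.~Nelson.
Almost all matroids are nonrepresentable.
\emph{Bull. Lond. Math. Soc.}, 50:245--248, 2018.

\bibitem[NvdP18]{NP}
P.~Nelson and J.~van der Pol.
Doubly exponentially many Ingleton matroids.
\emph{SIAM J. Discrete Math.}, 32:1145--1153, 2018.
Numbering as in arXiv:1710.01924.

\bibitem[Oxl11]{Oxley}
J.~Oxley.
\emph{Matroid Theory}.
Oxford University Press, second edition, 2011.

\bibitem[Ruz93]{Ruzsa}
I.~Z. Ruzsa.
Solving a linear equation in a set of integers~I.
\emph{Acta Arith.}, 65:259--282, 1993.

\end{thebibliography}

\end{document}
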